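\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\bf Anomalous dipole solutions of the thin film equation: existence, uniqueness and the sign of the anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the thin film equation
$$
h_t+(h^nh_{xxx})_x=0,\qquad n>0,
$$
posed on the half-line with $h=h_x=0$ at $x=0$, has a nonnegative, compactly supported self-similar solution (a \emph{dipole}) if and only if $n<2$. Among dipoles whose flux vanishes at a single interior point, the exponents are unique and the profile is unique up to scaling. For $n\neq1$ these are the \emph{anomalous dipoles} introduced by Bernis, Hulshof and King. We also show that the anomaly \emph{changes sign exactly at $n=1$}: the first moment decreases in time for $n<1$ and increases for $n>1$.
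\end{abstract}

\section{Introduction}

This paper deals with the self-similar solutions of the thin film equation
\begin{equation}\label{TFE}
h_t+(h^nh_{xxx})_x=0,\qquad x>0,\ t>0,
\end{equation}
with mobility exponent $n>0$ and boundary conditions $h(0,t)=h_x(0,t)=0$. The problem describes a droplet which spreads to the right on a plate while it drains over the edge $x=0$. We call \emph{dipole} a solution of the form
\begin{equation}\label{SS}
h(x,t)=t^{-\alpha}f(\xi),\qquad \xi=xt^{-\beta},\qquad n\alpha+4\beta=1,
\end{equation}
whose profile $f\in C^1[0,L]\cap C^4(0,L)$ is positive on a bounded interval $(0,L)$, is extended by zero beyond $L$, and satisfies
\begin{equation}\label{ODE}
\begin{gathered}
(f^nf''')'=\alpha f+\beta\xi f'\quad\text{in }(0,L),\\
f(0)=f'(0)=f(L)=f'(L)=0,\qquad \lim_{\xi\to L}(f^nf''')(\xi)=0.
\end{gathered}
\end{equation}
A dipole is \emph{simple} if its flux $f^nf'''$ has exactly one zero in $(0,L)$. The fluid on the left of this point flows towards the edge, and the fluid on its right flows towards the moving front.

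For the porous medium equation, the exponents of the dipole follow from conservation of the first moment \cite{Vaz}. For the source-type solutions of the thin film equation, constructed for $0<n<3$ by Bernis, Peletier and Williams \cite{BPW}, they follow from conservation of mass. In the present problem mass is lost through the edge, and a conservation law for the first moment is available only for $n=1$. For other values of $n$ the ratio
$$
k=\alpha/\beta
$$
is a nonlinear eigenvalue of \eqref{ODE}, that is, an \emph{anomalous exponent}.

This problem was posed by Bernis, Hulshof and King \cite{BHK}. They proved existence and uniqueness for $n=1$, where $k=2$, and introduced the anomalous dipoles for $0<n<2$, $n\ne1$. These were then studied by asymptotic and numerical methods by Bowen, Hulshof and King \cite{BoHK}. Bowen and Witelski examined the linear limit $n=0$ \cite{BW06} and the alternative conditions $h=h_{xx}=0$ at the edge \cite{BW19}. Evans and Galaktionov \cite[Section 4]{EG}, in their discussion of the related dipole on the whole line, point out the lack of existence and uniqueness results. On a bounded interval, where the solution has separate variables and its exponent is explicit, existence and uniqueness were proved in \cite{BBKE}. On the half-line we know of no proof of either for any positive $n\neq1$.

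\medskip
\noindent\textbf{Main results.} We write $v\asymp w$ if $v/w$ lies between two positive constants, and we set
$$
\omega_\nu(x)=\begin{cases}x^2,&\nu<1/2,\\ x^2|\log x|^{2/3},&\nu=1/2,\\ x^{3/(1+\nu)},&\nu>1/2.\end{cases}
$$

\begin{theorem}\label{th.1}
Let $0<n<2$. There is a \textbf{unique pair of exponents} $(\alpha,\beta)$ for which a simple dipole exists, and its \textbf{profile is unique} up to the scaling $f\mapsto\lambda^{4/n}f(\cdot/\lambda)$, $\lambda>0$. The function $\sqrt f$ is strictly concave on $[0,L]$, and
\begin{equation}\label{ends}
f(\xi)\asymp\omega_n(\xi)\ \text{ as }\xi\to0,\qquad f(\xi)\asymp\omega_{n-1}(L-\xi)\ \text{ as }\xi\to L.
\end{equation}
For $n\geq2$ there are no dipoles, simple or not.
\end{theorem}

\begin{theorem}\label{th.2}
The exponent $k=k(n)$ of the simple dipole is continuous on $(0,2)$, $k(1)=2$, and
$$
2<k(n)<4-2n\ \text{ if }0<n<1,\qquad \max\{1,4-2n\}<k(n)<2\ \text{ if }1<n<2.
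$$
Moreover, $k(n)=1+O(2-n)$ as $n\to2$.
\end{theorem}

Uniqueness is asserted in the class of simple dipoles. This class contains every dipole with a log-concave profile (Lemma \ref{lem.q}). For $1\le n<2$ it also contains every dipole whose profile has a single interior critical point (Proposition \ref{prop.hump}).

\medskip
\noindent\textbf{Consequences for the mass and the first moment.} Since $\beta=1/(nk+4)$, Theorem \ref{th.2} has the following meaning.

$\bullet$ The mass is a multiple of $t^{-(k-1)\beta}$. It always decays, and the decay exponent tends to zero as $n\to2$.

$\bullet$ The first moment is a multiple of $t^{(2-k)\beta}$. As $t\to\infty$, it tends to zero for $n<1$ and to infinity for $n>1$.

\medskip
\noindent\textbf{Structure of the paper.} In Section \ref{sec.local} we study the endpoints and take the mass as independent variable. This eliminates the eigenvalue and leaves a nonlocal equation of second order. In Section \ref{sec.global} we solve it by Schauder's theorem and prove uniqueness by a contraction estimate in Hilbert's projective metric. The use of this metric for eigenvalue problems goes back to Birkhoff \cite{Bir} and Bushell \cite{Bus}. Our operator is a difference of two positive terms, so the estimate needs a separate argument, which is based on concavity. Section \ref{sec.exp} proves Theorem \ref{th.2} by comparing the two sides of the profile at equal heights.

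\section{The mass variable. Local analysis}\label{sec.local}

Let $M(\xi)=\int_\xi^Lf$. Integrating \eqref{ODE} over $(\xi,L)$ gives
$$
f^nf'''=\beta\xi f-(\alpha-\beta)M.
$$
The function $f'''$ takes both signs. Otherwise $f'$ would be convex or concave with zero boundary values, and $f$ would be monotone. Hence $\beta$ and $\alpha-\beta$ are nonzero and of the same sign, and both are positive by \eqref{SS}.

We replace $f$ by $\beta^{-1/n}f$ and use the scaling to fix the mass. From now on all profiles are normalized in this way, so that
\begin{equation}\label{P}
f^nf'''=F:=\xi f-\theta M,\qquad M(0)=1,\qquad \theta=k-1>0.
\end{equation}
Conversely, a positive solution of \eqref{P} with $f=f'=0$ at both ends gives a dipole with $\beta=1/(nk+4)$.

\subsection{Concavity. Non-existence for $n\ge2$}

We use the quantity which, for $n=1$, allows a second integration of the equation (see \cite{BHK}):
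\begin{equation}\label{q}
q=\tfrac12(f')^2-ff''=-2f^{3/2}(\sqrt f)'',\qquad q'=-f^{1-n}F.
\end{equation}

\begin{lemma}\label{lem.q}
Let $f$ be the profile of a dipole.

(i) If $F$ has constant sign near an endpoint, then $q\to0$ at that endpoint.

(ii) Necessarily $n<2$.

(iii) If the dipole is simple, then $q>0$ in $(0,L)$ and $q\to0$ at both ends. If $f$ is log-concave, then the dipole is simple.
\end{lemma}

\begin{proof}
(i) Near the endpoint $q$ is monotone, so it has a limit, possibly infinite. If the limit were not zero, then $f''$ would have constant sign there, with $|f''|\ge c/f\ge c'/x$, where $x$ is the distance to the endpoint. This contradicts the boundedness of $f'$.

(ii) Since $F(0)=-\theta<0$, part (i) applies at $\xi=0$, so $f^{1-n}$ is integrable there. As $f\le C\xi$, this forces $n<2$.

(iii) For a simple dipole, $F$ is first negative and then positive. Thus $q$ increases from zero and then decreases to zero. If $f$ is log-concave, then $M/f=\int_0^\infty f(\xi+x)/f(\xi)\,dx$ is nonincreasing, so $F/f$ is strictly increasing.
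\end{proof}

In the rest of the paper $0<n<2$.

\subsection{Local analysis at the endpoints}

\begin{lemma}\label{lem.ends}
The profile of a simple dipole satisfies \eqref{ends}. Define $u$ on $(0,1)$ by $u(M(\xi))=f(\xi)$. If $u_1,u_2$ correspond to two simple dipoles with the same $n$, then $u_1\asymp u_2$ on $(0,1)$.
\end{lemma}

\begin{proof}
As $\sqrt f$ is strictly concave, $f'\neq0$ near each endpoint. Near $0$ we have $-F\asymp1$. Near $L$ we have $M\le(L-\xi)f$, so $F\asymp f$. Put $\nu=n$ at the first endpoint and $\nu=n-1$ at the second, and regard $y=(f')^2/2$ as a function of $s=f$. In both cases
$$
-y''\asymp s^{-\nu}y^{-1/2}\ \text{ on some interval }(0,s_0],\qquad y(0)=0.
$$
For small $s_0$ the same relations hold for the positive concave function
$$
Z(s)=\begin{cases}s-s^{3/2-\nu},&\nu<1/2,\\ s|\log s|^{2/3},&\nu=1/2,\\ s^{(4-2\nu)/3},&1/2<\nu<2.\end{cases}
$$
For $C$ large, $y-CZ$ is nonpositive at $0$ and $s_0$, and it is strictly convex wherever it is positive. Hence $y\le CZ$. In the same way $y\geq cZ$ for some $c>0$.

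The distance to the endpoint is therefore comparable to $\int_0^fZ^{-1/2}ds$, which gives \eqref{ends}. The mass between $\xi$ and the endpoint is comparable to $\Lambda(f)$, where $\Lambda(v)=\int_0^vsZ^{-1/2}ds$. Thus $\Lambda(u_1)\asymp\Lambda(u_2)$ near the corresponding end of $(0,1)$. Since $\Lambda(v)/v$ is increasing, $u_1\asymp u_2$.
\end{proof}

\subsection{The equation in the mass variable}

Let $\mathcal C$ be the set of positive functions $u$ on $(0,1)$ such that $\Psi=u^{3/2}$ is concave and $\int_0^1mu^{-n}dm<\infty$. For $u\in\mathcal C$, the quotient $\Psi/m$ is nonincreasing and $\Psi/(1-m)$ is nondecreasing. In particular
\begin{equation}\label{conc}
\frac{mu'}{u}\le\frac23\ \text{ a.e.},\qquad u(m)\ge(\sup u)\min\{m,1-m\}^{2/3}.
\end{equation}
So $1/u$ and $u^{1-n}$ are integrable. We define
$$
\xi(m)=\int_m^1\frac{dz}{u},\qquad a=\xi u^{1-n},\qquad b=mu^{-n},\qquad \ell=\frac ab=\frac{\xi u}{m},
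$$
$$
A(m)=\int_0^ma,\qquad \bar A(m)=\int_m^1a,\qquad B(m)=\int_0^mb,\qquad \bar B(m)=\int_m^1b.
$$
By \eqref{conc}, $m^{1/3}\ell$ is decreasing, and so is $\ell$. Therefore
\begin{equation}\label{D}
D[u](m):=A\bar B-\bar AB=\int_0^m\!\!\int_m^1b(z)b(w)\big(\ell(z)-\ell(w)\big)\,dw\,dz
\end{equation}
is positive in $(0,1)$. It is continuous on $[0,1]$ and vanishes at both ends. Both $a$ and $b$ are homogeneous of degree $-n$ in $u$, so $D$ is homogeneous of degree $-2n$.

If $f$ is defined by $f(\xi(m))=u(m)$, then $d/d\xi=-u\,d/dm$ and
\begin{equation}\label{sqrt}
\frac{d\sqrt f}{d\xi}=-\frac13\frac{d\Psi}{dm}.
\end{equation}
Thus concavity of $\Psi$ in $m$ is equivalent to concavity of $\sqrt f$ in $\xi$.

\begin{proposition}\label{prop.mass}
The relation $u(M(\xi))=f(\xi)$ is a bijection between the normalized profiles of simple dipoles and the functions $u\in\mathcal C$ for which $\Psi\in C[0,1]\cap C^2(0,1)$ solves
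\begin{equation}\label{E}
-\Psi''=\frac{3D[u]}{2B(1)}\,\Psi^{-5/3},\qquad\Psi(0)=\Psi(1)=0.
\end{equation}
The eigenvalue is given by $\theta=A(1)/B(1)$.
\end{proposition}

\begin{proof}
In the variable $m=M(\xi)$, the formulas \eqref{q} become
\begin{equation}\label{qm}
q=-\tfrac23\Psi^{5/3}\Psi'',\qquad \frac{dq}{dm}=a-\theta b.
\end{equation}
For a simple dipole, $q$ is positive and vanishes at both ends, and $\int a\,dm=\int\xi f^{2-n}d\xi$ is finite. Hence $u\in\mathcal C$, $\theta=A(1)/B(1)$ and $q=A-\theta B=D[u]/B(1)$. This is \eqref{E}.

Conversely, let $u$ solve \eqref{E}. Put $\theta=A(1)/B(1)$, $L=\xi(0)$ and $f(\xi(m))=u(m)$. Then $\frac12(f')^2-ff''=A-\theta B$, and differentiation gives \eqref{P}. The flux $F=m(\ell-\theta)$ has exactly one zero.

It remains to check that $(f')^2=\frac49\Psi^{2/3}(\Psi')^2$ tends to zero at the ends. Given $\varepsilon>0$, take a neighborhood of an endpoint in which $\Psi$ is monotone and $q\le\varepsilon$. Multiplying $-\Psi''=\frac32q\Psi^{-5/3}$ by $\Psi'$ and integrating gives $(\Psi')^2\le C_\varepsilon+\frac92\varepsilon\Psi^{-2/3}$ there. Hence $\limsup(f')^2\le2\varepsilon$.
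\end{proof}

\section{Global analysis. Proof of Theorem \ref{th.1}}\label{sec.global}

We separate \eqref{E} into the map $u\mapsto D[u]$ and the problem
\begin{equation}\label{S}
-\Psi''=g\,\Psi^{-5/3},\qquad \Psi>0\ \text{in }(0,1),\qquad\Psi(0)=\Psi(1)=0.
\end{equation}
By a theorem of Taliaferro \cite{Tal}, \eqref{S} has a solution in $C[0,1]\cap C^2(0,1)$ whenever $g$ is positive and continuous on $(0,1)$ and $\int_0^1m(1-m)g\,dm<\infty$.

If $g_1\le g_2$, the corresponding solutions satisfy $\Psi_1\le\Psi_2$, because $\Psi_1-\Psi_2$ is strictly convex wherever it is positive. In particular the solution is unique. Writing $S(g)=\Psi^{2/3}$, we have
\begin{equation}\label{comp}
g_1\le g_2\ \Longrightarrow\ S(g_1)\le S(g_2),\qquad\qquad S(\lambda g)=\lambda^{1/4}S(g).
\end{equation}

\subsection{Existence}

\begin{proposition}\label{prop.exist}
Problem \eqref{E} has a solution.
\end{proposition}

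\begin{proof}
Let $g_0=m^2(1-m)^{1-n/2}$ and, for $0<\varepsilon<1$,
$$
\mathcal K=\{g\in C[0,1]:\ \varepsilon g_0\le g\le1\}.
$$
Below, $c$ and $C$ are positive constants independent of $\varepsilon$ and $g$, and locally uniform in $n\in(0,2)$. We claim that, for $g\in\mathcal K$, the function $u=S(g)$ satisfies
\begin{equation}\label{bounds}
c\,\varepsilon^{1/4}m^{2/3}(1-m)^{(6-n)/8}\le u(m)\le2(1-m)^{1/2}.
\end{equation}
The upper bound holds because $2(m(1-m))^{3/4}$ solves \eqref{S} with a coefficient larger than $1$.

For the lower bound, note that $\Psi+(1-m)\Psi'$ is nonnegative by concavity and has derivative $(1-m)\Psi''$. Let $m\ge1/2$. Since $\Psi/m$ is nonincreasing, we have $\Psi+(1-m)\Psi'\le2\Psi$ at $m$, and $\Psi\le2\Psi(m)$ on $(m,1)$. Hence
$$
2\Psi(m)\ge\int_m^1(1-z)g\Psi^{-5/3}dz\ge c\,\varepsilon(1-m)^{3-n/2}\Psi(m)^{-5/3}.
$$
As $\Psi^{8/3}=u^4$, this proves the claim for $m\ge1/2$. For $m<1/2$ we use $\Psi(m)\ge2m\Psi(1/2)$.

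Since $n(6-n)<8$, \eqref{bounds} shows that $u\in\mathcal C$ and that
$$
\max D[u]\le A(1)B(1)\le C\varepsilon^{-(\max\{1,n\}+n)/4}.
$$
In \eqref{D} we have $\ell(w)\le2^{-1/3}\ell(z)$ for $z\le m/2$. Therefore
\begin{equation}\label{Dlow}
D[u](m)\ge(1-2^{-1/3})A(m/2)\bar B(m).
\end{equation}
By \eqref{bounds}, $A(m/2)\ge c\,\varepsilon^{(1-n)_+/4}m^2$ and $\bar B(m)\ge c(1-m)^{1-n/2}$. It follows that
$$
T(g):=\frac{D[S(g)]}{\max D[S(g)]}\ge c\,\varepsilon^{\max\{1,n\}/2}g_0.
$$
The exponent of $\varepsilon$ is less than one, so $T(\mathcal K)\subset\mathcal K$ for small $\varepsilon$. We fix such an $\varepsilon$.

By \eqref{bounds}, the functions $1/u$, $a$ and $b$ are dominated by fixed integrable functions. Since $D'=B(1)a-A(1)b$ and $\max D$ is bounded below, $T(\mathcal K)$ is equicontinuous. If $g_j\to g$ in $\mathcal K$, then $S(g_j)\to S(g)$ locally uniformly, by concavity, \eqref{bounds} and uniqueness for \eqref{S}. Dominated convergence then shows that $T$ is continuous.

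Schauder's theorem gives a fixed point $g$. For $u=S(g)$, the function $-\Psi^{5/3}\Psi''$ is a positive multiple of $D[u]/B(1)$. These two expressions are homogeneous in $u$ of degrees $4$ and $-n$, so exactly one multiple of $u$ solves \eqref{E}.
\end{proof}

\subsection{The derivative of $D$}

Fix $u\in\mathcal C$ and set
$$
W=u^{1-n},\qquad N(m)=\int_0^mW,\qquad\rho=\frac{N}{mW},\qquad X=\frac{\bar A}{\bar B},\qquad Y=\frac AB.
$$
Then $N/u=\rho b$. The numbers $X(m)$ and $Y(m)$ are the averages of $\ell$ with weight $b$ over $(m,1)$ and $(0,m)$. Hence $X$ is decreasing, $X<\ell<Y$, and $D=B\bar B(Y-X)$.

Let $\varphi$ be bounded and continuous, and let a dot denote the derivative at $\tau=0$ along $ue^{\tau\varphi}$. Since $\dot\xi(m)=-\int_m^1\varphi/u$, Fubini's theorem gives
\begin{align*}
\dot A(m)&=(1-n)\int_0^ma\varphi-\int_0^1N(\min\{z,m\})\frac{\varphi}{u}\,dz,&\dot B(m)&=-n\int_0^mb\varphi,\\
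\dot{\bar A}(m)&=(1-n)\int_m^1a\varphi-\int_m^1\big(N(z)-N(m)\big)\frac{\varphi}{u}\,dz,&\dot{\bar B}(m)&=-n\int_m^1b\varphi.
\end{align*}
Thus $\dot D(m)=\int_0^1K(m,z)\varphi(z)\,dz$, where for $z<m$
\begin{equation}\label{Kleft}
K(m,z)=b(z)\bar B(m)\big[nX(m)+(1-n)\ell(z)-\rho(z)\big],
\end{equation}
and for $z>m$
$$
K(m,z)=-b(z)B(m)\big[\ell(z)+n(Y(m)-\ell(z))\big]-\frac{N(m)B(1)-N(z)B(m)}{u(z)}.
$$
The quotient $b/W=m/u$ is increasing, so $B(m)/B(1)\le N(m)/N(1)$. Together with the homogeneity of $D$, this gives
\begin{equation}\label{Kfacts}
K(m,z)<0\ \text{ for }z>m,\qquad\int_0^1K(m,z)\,dz=-2nD(m).
\end{equation}
The next two lemmas control the positive part of \eqref{Kleft}.

\begin{lemma}[Monotonicity for $n\ge1$]\label{lem.large}
If $1\le n<2$, then $K\le0$.
\end{lemma}

\begin{proof}
Put $r=n-1\in[0,1)$. As $X$ is decreasing, it is enough to prove that
\begin{equation}\label{goal}
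(1+r)X(z)\le r\ell(z)+\rho(z),\qquad0<z<1.
\end{equation}
By concavity, either $u$ is nonincreasing on $(z,1)$, or it is nondecreasing on $(0,z)$.

\emph{Case 1: $u$ is nonincreasing on $(z,1)$.} Then $W$ is nondecreasing there, and
$$
\bar A(z)=\int_z^1\frac{N(w)-N(z)}{u(w)}\,dw\le\int_z^1\Big(1-\frac zw\Big)b(w)\,dw\le(1-z)\bar B(z).
$$
For $w<z$ we have $\Psi(z)\ge(1-z)\Psi(w)$, hence $W(w)\ge(1-z)^{2r/3}W(z)$. Therefore $\rho(z)\ge1-z\ge X(z)$. Since also $\ell>X$, \eqref{goal} follows.

\emph{Case 2: $u$ is nondecreasing on $(0,z)$.} Then $\rho(z)\ge1$. It is enough to show that the locally Lipschitz function
$$
\Phi=(1+r\ell)\bar B-(1+r)\bar A
$$
is nonnegative on all of $(0,1)$. By \eqref{conc}, almost everywhere
$$
\ell'\le-\frac1m,\qquad(ma)'=a-b-ra\,\frac{mu'}u\ge\Big(1-\frac{2r}3\Big)a-b.
$$
Moreover $a=\xi W\to0$ as $m\to1$. Indeed, near $1$ either $W$ is bounded, or it is nondecreasing and then $\xi W\le\int_m^1u^{-n}$. Integrating over $(m,1)$, we obtain
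\begin{equation}\label{ma}
ma\le\bar B-\Big(1-\frac{2r}3\Big)\bar A.
\end{equation}
Consider a point where $\Phi<0$. Since $\bar A\le\ell\bar B$, we have $\Phi\ge(1-\ell)\bar B$, so $\ell>1$ there. Then $\Phi<0$ gives $\bar A>\bar B$, and \eqref{ma} gives $ma\le\frac{2r}3\bar B$. Consequently, almost everywhere on $\{\Phi<0\}$,
$$
\Phi'=r\ell'\bar B+a-b\le-\frac{r\bar B}{m}+\frac{2r\bar B}{3m}\le0.
$$
So $\Phi(m_0)<0$ would imply $\Phi\le\Phi(m_0)$ on $(m_0,1)$. This is impossible, because $\Phi\to0$ as $m\to1$.
\end{proof}

\begin{lemma}[The positive part for $n<1$]\label{lem.small}
If $0<n<1$, then
$$
\int_0^1K(m,z)_+\,dz\le\Big(\frac{19}{10}-n\Big)D(m).
$$
\end{lemma}

\begin{proof}
By \eqref{conc}, $W(z)/z^{2/3}$ is nonincreasing, so $\rho\ge3/5$. The bracket in \eqref{Kleft} equals $(1-n)(\ell(z)-X(m))+X(m)-\rho(z)$, and its first term is positive. Integrating over $(0,m)$ and using \eqref{Kfacts}, we get
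\begin{equation}\label{pos}
\frac1{D(m)}\int_0^1K(m,z)_+\,dz\le1-n+\frac{(X-3/5)_+}{Y-X}.
\end{equation}
Here and below $X$, $Y$ and $\ell$ are evaluated at $m$. We now separate $X$ and $Y$ from $\ell$. Put $R(z)=z/u(z)$ and $s=\xi(m)$, so that $\ell=s/R(m)$.

\emph{Lower bound for $Y$.} Integration by parts gives
$$
A(m)=sN(m)+\int_0^m\rho b\ge sN(m)+\tfrac35B(m).
$$
For $z<m$ we have $R(z)\le R(m)(z/m)^{1/3}$. Since $W/z^{2/3}$ is nonincreasing, the average of $(z/m)^{1/3}$ over $(0,m)$ with weight $W$ is at most its average with weight $z^{2/3}$, which is $5/6$. Hence $B(m)=\int_0^mWR\le\frac56R(m)N(m)$, and
\begin{equation}\label{Y}
Y\ge\tfrac65\ell+\tfrac35.
\end{equation}

\emph{Upper bound for $X$.} Let $\langle\cdot\rangle$ denote the average over $(m,1)$ with weight $W$, so that $X=\langle\xi\rangle/\langle R\rangle$. In the variable $\xi$ this is the average over $(0,s)$ with weight $f^{2-n}$. By \eqref{sqrt}, $\sqrt f$ is concave, so $f^{2-n}/\xi^4$ is nonincreasing and $\langle\xi\rangle\le5s/6$. By \eqref{conc}, $R'\ge1/(3u)$, so $R(z)\ge R(m)+(s-\xi(z))/3$ for $z>m$. Therefore
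$$
X\le\frac{5s/6}{R(m)+s/18}=\frac{15\ell}{18+\ell},\qquad\text{and so}\qquad\ell\ge\frac{18X}{15-X}\ge\frac65X\Big(1+\frac X{15}\Big).
$$

Inserting this into \eqref{Y} gives $Y-X\ge0.096X^2+0.44X+0.6$. Hence
$$
\tfrac9{10}(Y-X)-\big(X-\tfrac35\big)\ge0.0864X^2-0.604X+1.14>0,
$$
since the discriminant $0.364816-0.393984$ is negative. Thus the last term of \eqref{pos} is at most $9/10$.
\end{proof}

\subsection{Uniqueness and final argument}

For positive functions on $(0,1)$, Hilbert's projective distance is
$$
d(v,w)=\osc\log\frac wv=\sup\log\frac wv-\inf\log\frac wv.
$$

\begin{proposition}[Contraction]\label{prop.contr}
Let $\kappa=19/20$ if $n<1$ and $\kappa=n/2$ if $n\ge1$. If $u_1,u_2\in\mathcal C$ and $d(u_1,u_2)<\infty$, then
$$
d(D[u_1],D[u_2])\le4\kappa\,d(u_1,u_2).
$$
\end{proposition}

\begin{proof}
By \eqref{Kfacts} and Lemmas \ref{lem.large} and \ref{lem.small}, every $u\in\mathcal C$ satisfies
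$$
\int_0^1|K(m,z)|\,dz=2nD(m)+2\int_0^1K(m,z)_+\,dz\le4\kappa D(m).
$$
Multiplying $u_2$ by a constant changes neither distance. So we may assume that $\varphi=\log(u_2/u_1)$ satisfies $|\varphi|\le d(u_1,u_2)/2$. A weighted geometric mean of positive concave functions is concave, hence $u_1e^{\tau\varphi}\in\mathcal C$ for $0\le\tau\le1$. It follows that
$$
\big|\partial_\tau\log D[u_1e^{\tau\varphi}](m)\big|\le2\kappa\,d(u_1,u_2),
$$
and integration in $\tau$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1}]
Existence follows from Propositions \ref{prop.mass} and \ref{prop.exist}. Lemmas \ref{lem.q} and \ref{lem.ends} give the concavity, the behavior \eqref{ends} and the non-existence for $n\geq2$.

Let $u_1,u_2$ correspond to two simple dipoles, possibly with different exponents. By Lemma \ref{lem.ends}, $d(u_1,u_2)<\infty$. By \eqref{E}, each $u_i$ is a multiple of $S(D[u_i])$. Then \eqref{comp} and Proposition \ref{prop.contr} give
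$$
d(u_1,u_2)\le\tfrac14d(D[u_1],D[u_2])\le\kappa\,d(u_1,u_2).
$$
Since $\kappa<1$, we have $u_2=\lambda u_1$, and \eqref{E} forces $\lambda^{4+n}=1$. So the normalized profiles coincide, and so do the eigenvalues $\theta=A(1)/B(1)$.
\end{proof}

\section{The anomalous exponent. Proof of Theorem \ref{th.2}}\label{sec.exp}

\subsection{Comparison of the two sides of the profile}

In this subsection $f$ is the profile of any dipole with exactly one critical point $\xi_*\in(0,L)$. This includes the simple dipole.

The maximum is nondegenerate. Indeed, $f''(\xi_*)=0$ would force $f'''(\xi_*)=0$, and then $f^nf''''=kf>0$ at $\xi_*$, which is impossible at a maximum. Also, $F>0$ near $L$, because $M\le(L-\xi)f$ there. By Lemma \ref{lem.q}, $q\to0$ at both ends.

For $0<s<s_*=f(\xi_*)$, let $\xi_-(s)<\xi_+(s)$ be the two points where $f=s$. Subscripts $\pm$ denote values at these points. Put $p_\pm=|f'(\xi_\pm)|$ and
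$$
P=\frac{p_-^2-p_+^2}2,\qquad H=F_-+F_+,\qquad\Delta=\frac1{p_-}-\frac1{p_+}.
$$
Then $\Delta$ has the sign of $-P$, and $F_-<F_+$. Differentiation in $s$ gives
\begin{equation}\label{mid}
(\xi_-+\xi_+)'=\Delta,\qquad(M_-+M_+)'=-s\Delta,\qquad P'=f''_--f''_+,
\end{equation}
\begin{equation}\label{PH}
s^nP''=\frac{F_-}{p_-}+\frac{F_+}{p_+}=\frac H{p_+}+F_-\Delta,\qquad H'=\xi_-+\xi_++ks\Delta.
\end{equation}
At the ends of the interval, $P(0)=P(s_*)=P'(s_*)=0$.

\begin{lemma}[The draining side is steeper]\label{lem.steep}
We have $P\ge0$ on $(0,s_*)$ and $P\not\equiv0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that, if $0<s<s_*$ and $P\ge0$ on $[s,s_*]$, then
\begin{equation}\label{HH}
-P'(s)=\int_If^{-n}F\,d\xi>\frac{H(s)}2\int_If^{-n}d\xi,\qquad I=(\xi_-(s),\xi_+(s)).
\end{equation}
Let $\xi_c=(\xi_-+\xi_+)/2$ and $M_c=(M_-+M_+)/2$. By \eqref{mid}, $\xi_c$ is nonincreasing and $M_c$ is nondecreasing on $[s,s_*]$. Decomposing $f^{-n}$ and $f^{-n-1}$ over the level sets of $f$, we find
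\begin{align*}
\int_If^{-n}(\xi-\xi_c(s))\,d\xi&=-n\int_s^{s_*}\frac{\xi_+-\xi_-}{\sigma^{n+1}}\big(\xi_c(\sigma)-\xi_c(s)\big)\,d\sigma\ge0,\\
\int_If^{-n}(M-M_c(s))\,d\xi&=-(n+1)\int_s^{s_*}\frac{M_--M_+}{\sigma^{n+2}}\big(M_c(\sigma)-M_c(s)\big)\,d\sigma\le0.
\end{align*}
Now \eqref{HH} follows from the identity
$$
F-\tfrac12H(s)=\xi(f-s)+s(\xi-\xi_c(s))-\theta(M-M_c(s)).
$$

\emph{Step 2.} Let $s_1=\inf\{s\in(0,s_*]:P\ge0\text{ on }[s,s_*]\}$, and suppose that $s_1>0$. Then $P(s_1)=0$ and $P'(s_1)\ge0$. We claim that $H<0$ and $P''<0$ just to the left of $s_1$.

If $s_1<s_*$, then \eqref{HH} gives $H(s_1)<0$, and \eqref{PH} gives $P''(s_1)<0$.

Let $s_1=s_*$. If $F(\xi_*)>0$, then $P''>0$ and $P>0$ near $s_*$, against the definition of $s_1$. If $F(\xi_*)<0$, the claim follows from \eqref{PH}. If $F(\xi_*)=0$, put $\varepsilon=s_*-s$. Then $p_\pm\asymp\varepsilon^{1/2}$, and $F=O(\varepsilon^{1/2})$ on $[\xi_-,\xi_+]$. Hence $P'=O(\varepsilon)$, $P=O(\varepsilon^2)$ and $\Delta=O(\varepsilon^{1/2})$. By \eqref{PH}, $H\sim-2\xi_*\varepsilon$ and $s^nP''\le-c\,\varepsilon^{1/2}+O(\varepsilon)$. This proves the claim.

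\emph{Step 3.} It follows that $P<0$ and $H<0$ on a maximal interval $(s_2,s_1)$. On this interval $\Delta>0$ and $F_-<0$, so \eqref{PH} gives $H'>0$ and $P''<0$, and then $P'>0$. Thus neither $P$ nor $H$ tends to zero at $s_2$. This forces $s_2=0$ and $P(0)<0$, a contradiction. Hence $s_1=0$.

Finally, if $P\equiv0$, then \eqref{PH} would give both $H\equiv0$ and $H'>0$.
\end{proof}

\begin{proposition}\label{prop.hump}
The numbers $1-\theta$ and $n-1$ have the same sign, and $\theta=1$ if $n=1$. If $n\ge1$, the dipole is simple.
\end{proposition}

\begin{proof}
We have $P-sP'=q_--q_+$. Two integrations by parts give
\begin{align*}
\int_{\xi_-}^{\xi_+}F\,d\xi&=\int_s^{s_*}\sigma^nP''d\sigma\\
&=s^{n-1}(q_--q_+)+(n-1)\Big[s^{n-1}P+n\int_s^{s_*}\sigma^{n-2}P\,d\sigma\Big].
\end{align*}
As $s\to0$, the left-hand side tends to $(1-\theta)\int_0^L\xi f\,d\xi$. Moreover $s^{n-1}q_\pm\to0$. This is clear for $n\ge1$. For $n<1$, \eqref{q} bounds $|q_\pm|$ by $Cs^{1-n}$ times the distance from $\xi_\pm$ to the corresponding endpoint. By Lemma \ref{lem.steep}, the bracket stays above a positive constant. This proves the first statement.

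Let $n\ge1$. Then $\theta\le1$, so $F\ge-(\xi M)'$. On $[\xi_*,L)$ the function $f^{1-n}$ is nondecreasing, and $f^{1-n}M\to0$ at $L$. Integrating by parts,
$$
q(\xi)=\int_\xi^Lf^{1-n}F\ge\xi Mf^{1-n}>0,\qquad\xi_*\le\xi<L.
$$
On $(0,\xi_*)$ we have $F'=kf+\xi f'>0$, so $q$ first increases from zero and then possibly decreases to $q(\xi_*)>0$. Hence $q>0$ on $(0,L)$. Thus $\sqrt f$ is concave, and Lemma \ref{lem.q} shows that the dipole is simple.
\end{proof}

\subsection{Dependence on $n$}

\begin{proof}[Proof of Theorem \ref{th.2}]
Proposition \ref{prop.hump} gives the sign of $k-2$, and $k>1$ by \eqref{P}.

\emph{Comparison with $4-2n$.} In the variable $\xi$,
$$
A(1)=\int_0^L\xi f^{2-n}d\xi,\qquad B(1)=\int_0^Lf(\xi)\int_0^\xi f^{1-n}(x)\,dx\,d\xi.
$$
Strict concavity of $\sqrt f$ gives $f(x)>(x/\xi)^2f(\xi)$ for $0<x<\xi$. Hence $\theta<3-2n$ for $n<1$, and $\theta>3-2n$ for $1<n<3/2$. For $n\ge3/2$ the latter inequality follows from $\theta>0$.

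\emph{Continuity.} Let $n_j\to n\in(0,2)$, and let $u_j=S(g_j)$ come from the fixed points in Proposition \ref{prop.exist}. The number $\varepsilon$ can be chosen independent of $j$. By concavity and \eqref{bounds}, any subsequence has a further subsequence converging locally uniformly. By dominated convergence, the limit corresponds to a fixed point for the exponent $n$, and the quotients $A(1)/B(1)$ converge. Uniqueness gives $k(n_j)\to k(n)$.

\emph{The limit $n\to2$.} Let $1\le n<2$, let $g$ be the fixed point, $u=S(g)$ and $U=\max u$. By \eqref{conc}, with constants independent of $n$,
$$
A(1),\ B(1/2)\le CU^{-n},\qquad A(1/8),\ \bar B(1/2)\ge cU^{-n}.
$$
Then \eqref{Dlow} and $\max D\le A(1)B(1)$ give $g\ge c$ on $[1/4,1/2]$. On this interval $-\Psi''\ge cU^{-5/2}$ and $0\le\Psi\le U^{3/2}$, so $U\ge c$ and $A(1)\le C$. The upper bound in \eqref{bounds} gives
$$
B(1)\ge\frac14\int_0^1m(1-m)^{-n/2}dm\ge\frac{c}{2-n}.
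$$
Hence $k-1=A(1)/B(1)\le C(2-n)$.
\end{proof}

\noindent\textbf{Open problems.} We have not ruled out dipoles whose flux vanishes more than once. For $n\ge1$, Proposition \ref{prop.hump} shows that such a profile would have several critical points. We also leave open whether $k(n)$ is decreasing, and whether the simple dipole describes the large time behavior of general compactly supported solutions.

\begin{thebibliography}{99}

\bibitem{BBKE} J. B. van den Berg, M. Bowen, J. R. King and M. M. A. El-Sheikh, \emph{The self-similar solution for draining in the thin film equation}, European J. Appl. Math. \textbf{15} (2004), 329--346.

\bibitem{BHK} F. Bernis, J. Hulshof and J. R. King, \emph{Dipoles and similarity solutions of the thin film equation in the half-line}, Nonlinearity \textbf{13} (2000), 413--439.

\bibitem{BPW} F. Bernis, L. A. Peletier and S. M. Williams, \emph{Source type solutions of a fourth order nonlinear degenerate parabolic equation}, Nonlinear Anal. \textbf{18} (1992), 217--234.

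\bibitem{Bir} G. Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. \textbf{85} (1957), 219--227.

\bibitem{BoHK} M. Bowen, J. Hulshof and J. R. King, \emph{Anomalous exponents and dipole solutions for the thin film equation}, SIAM J. Appl. Math. \textbf{62} (2001), 149--179.

\bibitem{BW06} M. Bowen and T. P. Witelski, \emph{The linear limit of the dipole problem for the thin film equation}, SIAM J. Appl. Math. \textbf{66} (2006), 1727--1748.

\bibitem{BW19} M. Bowen and T. P. Witelski, \emph{Pressure-dipole solutions of the thin-film equation}, European J. Appl. Math. \textbf{30} (2019).

\bibitem{Bus} P. J. Bushell, \emph{Hilbert's metric and positive contraction mappings in a Banach space}, Arch. Rational Mech. Anal. \textbf{52} (1973), 330--338.

\bibitem{EG} J. D. Evans and V. A. Galaktionov, \emph{On continuous branches of very singular similarity solutions of the stable thin film equation}, arXiv:1003.1272.

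\bibitem{Tal} S. D. Taliaferro, \emph{A nonlinear singular boundary value problem}, Nonlinear Anal. \textbf{3} (1979), 897--904.

\bibitem{Vaz} J. L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
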